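# A short proof of multiwell rigidity in $L^1$

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The elastic energy of a deformation $u:\Omega\subset\mathbb R^n\to\mathbb R^n$, $n\ge2$, does not change if $u$ is followed by a rotation. The stress-free gradients therefore form a union of cosets of $SO(n)$, called wells. For a single well, Liouville's theorem shows that stress-free deformations of a connected body are affine. Friesecke, James and Müller [10] proved the optimal quantitative form of this fact,

$$\min_{Q\in SO(n)}\|\nabla u-Q\|_{L^2(\Omega)}\le c\,\|\operatorname{dist}(\nabla u,SO(n))\|_{L^2(\Omega)}. \tag{1.1}$$

A crystal with several solid phases is described instead by a set

$$K:=SO(n)U_1\cup\dots\cup SO(n)U_l,\qquad \det U_i>0, \tag{1.2}$$

see [3]. Rank-one connections between the wells give rise to stress-free laminates, which rule out an analogue of (1.1). One can still hope that a single phase dominates away from the boundary if the total variation of $\nabla u$ is too small for an interface to cross the body. The first estimate of this type, for two wells of equal determinant and bi-Lipschitz maps in the plane, is due to Lorent [15]. Conti and Schweizer [7] treated general maps and arbitrary pairs of wells in the plane, with the optimal scaling. Chermisi and Conti [6] passed to any dimension and any number of wells, under the separation condition

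$$\text{for every } i \text{ some }\xi_i\in\mathbb S^{n-1}\text{ satisfies } |U_i\xi_i|>|U_j\xi_i| \text{ for all } j\ne i. \tag{1.3}$$

At the same time Jerrard and Lorent [12] obtained a closely related theorem, which also covers other energies and a second condition on the wells. Both higher-dimensional proofs use a Lipschitz truncation with control on the perimeter of the exceptional set, one-well rigidity, and the Brouwer degree.

This note proves the theorem of Chermisi and Conti without any of these three tools.

**Theorem 1.1.** *Let $K$ be as in (1.2), and assume (1.3). There are $\eta_0,c_0>0$, depending only on $n$ and $K$, with the following property. Let $\Omega\subset\mathbb R^n$ be open and bounded, and let $\Omega'\subset\subset\Omega$ be open and connected. If $u\in W^{1,1}(\Omega;\mathbb R^n)$ has $\nabla u\in BV$ and*

$$|D^2u|(\Omega)\le\eta_0\operatorname{dist}^{n-1}(\Omega',\partial\Omega), \tag{1.4}$$

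*then*

$$\min_{i}\int_{\Omega'}\operatorname{dist}(\nabla u,SO(n)U_i)\,dx\le c_0\int_\Omega\operatorname{dist}(\nabla u,K)\,dx. \tag{1.5}$$

This contains both assertions of [6, Theorem 1.1] and is slightly stronger. In [6] the constant is shown to be independent of the domains only under an additional smallness assumption on $\int_\Omega\operatorname{dist}(\nabla u,K)\,dx$, which is not needed here.

We keep the division into two parts used in [7, 6, 12]. In Section 2 we show that $u$ does not appreciably shorten most segments. This is where the main simplification occurs. Instead of inverting $u$ on a large set, we follow the flow of the vector fields $(\nabla u)^{-1}v$, with $v$ constant. Lifting segments in this way is classical in global inversion problems, see Hadamard [11] and John [13]. It is also well known that conservation of volume keeps most trajectories of a flow away from a small set, see Aizenman [1]. To our knowledge these two ideas have not been combined before in the present problem.

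In Section 3 we deduce (1.5). As in [6, 12], we join points near the center of a thin simplex to its vertices. We compare lengths through the quadratic identity behind the usual proof of Kirszbraun's theorem [14]. Consequently only lower bounds on the deformed edges are needed, and no approximating isometry has to be constructed. Apart from calculus, the proof uses only the basic theory of smooth ordinary differential equations, the area formula, and the Poincaré inequality for $BV$ functions on a ball (see [2] for the last two).

We mention finally two neighbouring lines of work. For strongly incompatible wells (1.1) extends with no assumption on $D^2u$, see [5, 9] and the general criterion of Borken [4]. For two wells with exactly one rank-one connection, Davoli and Friedrich [8] proved a different kind of estimate, which keeps track of both phases.

Throughout, $B_r:=B(0,r)$, and $|\cdot|$ is the Euclidean norm of vectors, matrices and tensors.

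## 2 One-sided segment rigidity

Suppose that $\nabla u$ is close in $W^{1,1}$ to a matrix $A\in K$. To bound $|u(x)-u(y)|$ from below, one looks, as in [7], for a curve from $x$ to $y$ which carries little energy and which $u$ maps onto a segment. We prescribe the starting point and the image segment, and leave the endpoint free. The curve then solves an ordinary differential equation whose flow is locally conjugate, through $u$, to a translation.

This flow almost preserves volume, so most trajectories meet only a small amount of $|\nabla^2u|$ and of elastic energy. Along them $\nabla u$ stays close to $A$, and hence they exist up to time one. A volume count shows that they connect most pairs of points. Condition (1.3) plays no role in this section.

**Proposition 2.1.** *Let $K$ be as in (1.2) and $\theta\in(0,1/4)$. There is $\eta=\eta(n,K,\theta)>0$ with the following property. Let $A\in K$ and $u\in C^\infty(B_2;\mathbb R^n)$ satisfy*

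$$\int_{B_2}|\nabla u-A|+|\nabla^2u|\,dx\le\eta, \tag{2.1}$$

*and set $\varepsilon:=\int_{B_2}\operatorname{dist}(\nabla u,K)\,dx$. Then*

$$|u(y)-u(x)|\ge|A(y-x)|-\frac{3\varepsilon}{\theta} \tag{2.2}$$

*for all $(x,y)\in B_1\times B_1$ outside a set of $\mathcal L^{2n}$-measure at most $c_n\theta$, where $c_n$ depends only on $n$.*

*Proof.* The wells are compact sets of invertible matrices, and any two are equal or disjoint. Hence there is $\kappa=\kappa(n,K,\theta)>0$ such that every matrix $F$ with $|F-A|<\kappa$ is invertible and obeys

$$|F^{-1}A-\mathrm{Id}|\le\theta,\qquad|\det(A^{-1}F)-1|\le\theta,\qquad\operatorname{dist}(F,SO(n)A)=\operatorname{dist}(F,K). \tag{2.3}$$

We set $\eta:=\kappa\theta$ and $f:=\operatorname{dist}(\nabla u,K)$, and work in the open set

$$G:=\{x\in B_2:|\nabla u(x)-A|<\kappa\}.$$

*Step 1.* We define the flow and estimate integrals along it. For $x\in G$ and $z\in B_2$, let $\gamma=\gamma_{x,z}:[0,T(x,z))\to G$ be the maximal forward solution in $G$ of

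$$\gamma'=\big(\nabla u(\gamma)\big)^{-1}Az,\qquad\gamma(0)=x.$$

The lifetime $T$ is lower semicontinuous, and $\gamma_{x,z}(t)$ is smooth in $(x,z,t)$. The chain rule and (2.3) give

$$u(\gamma(t))=u(x)+tAz,\qquad|\gamma'-z|\le2\theta,\qquad|\gamma'|\le3. \tag{2.4}$$

Fix $z$ and $t$. The map $\Phi(x):=\gamma_{x,z}(t)$ is defined on the open set $\{x\in G:T(x,z)>t\}$, and it is injective by uniqueness for the differential equation. Differentiating the identity $u\circ\Phi=u+tAz$ and using (2.3), we find

$$\det\nabla\Phi(x)=\frac{\det\nabla u(x)}{\det\nabla u(\Phi(x))}\ge\frac{1-\theta}{1+\theta}\ge\frac12.$$

For a continuous function $\psi\ge0$ on $G$, put

$$I_\psi(x,z):=\int_0^{\min\{1,T(x,z)\}}\psi(\gamma_{x,z}(t))\,dt.$$

Fubini's theorem and the change of variables $y=\Phi(x)$ yield, for every $z\in B_2$,

$$\int_GI_\psi(x,z)\,dx=\int_0^1\int_{\{T(\cdot,z)>t\}}\psi(\gamma_{x,z}(t))\,dx\,dt\le2\int_G\psi\,dy. \tag{2.5}$$

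*Step 2.* We show that most trajectories exist up to time one, and that their endpoints satisfy (2.2). Let

$$W:=\{(x,z):x\in B_1,\ x+z\in B_1\}\subset B_1\times B_2,$$

and let $P$ be the set of those $(x,z)\in W$ for which

$$|\nabla u(x)-A|\le\frac\kappa4,\qquad I_{|\nabla^2u|}(x,z)\le\frac\kappa{12},\qquad I_f(x,z)\le\frac\varepsilon\theta.$$

Fix $z$. By (2.1), (2.5) and Chebyshev's inequality, these three conditions exclude sets of points $x$ of measure at most $4\theta$, $24\theta$ and $2\theta$, respectively. (If $\varepsilon=0$, then $f\equiv0$ and the third excludes nothing.) Therefore

$$\mathcal L^{2n}(P)\ge\mathcal L^n(B_1)^2-30\,\theta\,\mathcal L^n(B_2). \tag{2.6}$$

Let $(x,z)\in P$. For all $t\in[0,1]$ with $t<T(x,z)$, (2.4) gives

$$|\gamma(t)|\le|x+tz|+2\theta<1+2\theta,\qquad|\nabla u(\gamma(t))-A|\le\frac\kappa4+3I_{|\nabla^2u|}(x,z)\le\frac\kappa2.$$

For these times $\gamma$ thus stays in the compact subset $\{y\in\overline B_{3/2}:|\nabla u(y)-A|\le\kappa/2\}$ of $G$. A maximal solution with finite lifetime leaves every compact subset of $G$, so $T(x,z)>1$.

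The point $y:=\gamma(1)$ lies in $G\cap B_{1+2\theta}$ and satisfies $u(y)-u(x)=Az$. Since rotations preserve length, the last condition in (2.3) gives

$$|A\gamma'|\le|\nabla u(\gamma)\gamma'|+f(\gamma)|\gamma'|\le|Az|+3f(\gamma).$$

Integrating over $[0,1]$, we obtain

$$|A(y-x)|\le|Az|+3I_f(x,z)\le|u(y)-u(x)|+\frac{3\varepsilon}\theta,$$

which is (2.2) for this pair.

*Step 3.* We count the pairs obtained in this way. Let $E$ be the set of all $(x,y)\in B_1\times(G\cap B_{1+2\theta})$ which satisfy (2.2), and define

$$\Psi(x,y):=\big(x,\ A^{-1}(u(y)-u(x))\big).$$

Step 2 shows that $P\subset\Psi(E)$. On $E$ we have $\det\nabla\Psi(x,y)=\det(A^{-1}\nabla u(y))\in(0,1+\theta]$. By the area formula, which requires no injectivity,

$$\mathcal L^{2n}(P)\le\int_E|\det\nabla\Psi|\,dx\,dy\le(1+\theta)\mathcal L^{2n}(E).$$

With (2.6) this gives $\mathcal L^{2n}(E)\ge\mathcal L^n(B_1)^2-c\theta$, where $c$ depends only on $n$. The part of $E$ outside $B_1\times B_1$ is contained in $B_1\times(B_{1+2\theta}\setminus B_1)$, whose measure is also at most $c\theta$. Hence $\mathcal L^{2n}((B_1\times B_1)\setminus E)\le c_n\theta$. $\square$

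## 3 Rigidity in $L^1$

We first choose a simplex adapted to one well (Lemma 3.1). We then prove the estimate on concentric balls (Proposition 3.2), and obtain Theorem 1.1 by a covering. The theorem is trivial for $l=1$, so from now on we assume $l\ge2$ and (1.3).

The simplex is long and thin, as in [6, Lemma 3.2]. Inequality (3.1) is a variant of one in the proof of [12, Lemma 1]. It says that, in the directions from the center to the vertices, leaving the chosen well costs either energy or length.

**Lemma 3.1.** *Let $i\in\{1,\dots,l\}$. There are $\rho,\delta\in(0,1)$ and balls $B(a_h,\rho)\subset B_1$, $h=0,\dots,n$, such that for all $p\in B_\rho$ and all $b_h\in B(a_h,\rho)$:*

*(i) $p=\sum_h\lambda_hb_h$ for some numbers $\lambda_h\ge\delta$ with $\sum_h\lambda_h=1$;*

*(ii) each of the vectors $\zeta=b_h-p$ satisfies $|U_i\zeta|\ge\delta$ and, for all $F\in\mathbb R^{n\times n}$,*

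$$\delta\operatorname{dist}(F,SO(n)U_i)\le|U_i\zeta|-|F\zeta|+2\operatorname{dist}(F,K). \tag{3.1}$$

*Proof.* The open set $\Gamma:=\{\zeta\in B_1:|U_i\zeta|>|U_j\zeta|\text{ for all }j\ne i\}$ contains $\xi_i/(2n)$ and $-\xi_i/2$. Choose a basis $a_1,\dots,a_n$ of $\mathbb R^n$ so close to $\xi_i/(2n)$ that these vectors and $a_0:=-(a_1+\dots+a_n)$ all lie in $\Gamma$. Then $a_0,\dots,a_n$ are affinely independent and have barycenter $0$. Barycentric coordinates depend continuously on the point and on the vertices, so (i) holds for all small $\rho$ and $\delta$.

Take $\rho$ so small that, in addition, the compact set $Z:=\bigcup_h\overline B(a_h,2\rho)$ is contained in $\Gamma$. All vectors $b_h-p$ lie in $Z$, and $|U_i\zeta|-\max_{j\ne i}|U_j\zeta|$ has a positive minimum on $Z$. Since $K$ is bounded, for small $\delta$ we have $|U_i\zeta|\ge\delta$ and

$$\delta\operatorname{dist}(F,SO(n)U_i)+|F\zeta|\le|U_i\zeta|\qquad\text{for all }F\in K,\ \zeta\in Z,$$

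with equality if $F\in SO(n)U_i$. The left-hand side is a $2$-Lipschitz function of $F\in\mathbb R^{n\times n}$, and (3.1) follows. $\square$

We shall combine this lemma with the identity

$$\sum_h\lambda_h|y_h-q|^2=\sum_{h<k}\lambda_h\lambda_k|y_h-y_k|^2+\Big|q-\sum_h\lambda_hy_h\Big|^2. \tag{3.2}$$

It holds for all $q,y_h\in\mathbb R^n$ whenever $\sum_h\lambda_h=1$, as one sees by translating $q$ to the origin and expanding the squares.

**Proposition 3.2.** *There are $\eta,c^*>0$ and $r\in(0,1)$, depending only on $n$ and $K$, with the following property. If $A\in K$, $u\in W^{1,1}(B_3;\mathbb R^n)$, $\nabla u\in BV$ and*

$$\int_{B_3}|\nabla u-A|\,dx+|D^2u|(B_3)\le\eta,$$

*then*

$$\int_{B_r}\operatorname{dist}(\nabla u,SO(n)A)\,dx\le c^*\int_{B_3}\operatorname{dist}(\nabla u,K)\,dx.$$

*Proof.* There are finitely many wells, so we may fix $i$ and assume $A\in SO(n)U_i$. Then $|A\zeta|=|U_i\zeta|$ for all $\zeta$. Let $\rho$, $\delta$ and $a_h$ be as in Lemma 3.1. Fix $\theta\in(0,1/4)$ with

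$$\binom{n+1}2c_n\theta\le\frac12\mathcal L^n(B_\rho)^2, \tag{3.3}$$

and take $\eta$ from Proposition 2.1. Below, $c$ denotes constants depending only on $n$ and $K$.

The mollifications of $u$ at scales less than one satisfy (2.1), and their gradients converge to $\nabla u$ in $L^1(B_2)$. It therefore suffices to consider $u\in C^\infty(B_2;\mathbb R^n)$ satisfying (2.1), and to prove $\int_{B_{\rho/2}}g\,dx\le c\varepsilon$, where

$$f:=\operatorname{dist}(\nabla u,K),\qquad g:=\operatorname{dist}(\nabla u,SO(n)A),\qquad\varepsilon:=\int_{B_2}f\,dx.$$

We write $\langle f\rangle_{p,q}:=\int_0^1f(p+t(q-p))\,dt$ for the average over a segment.

*Step 1.* We show that, for many simplexes, the deformed distances from an interior point to the vertices cannot all be short. Let $S$ be the set of those $b=(b_0,\dots,b_n)\in\prod_hB(a_h,\rho)$ for which every pair $(b_h,b_k)$, $h<k$, satisfies (2.2). By Proposition 2.1 and (3.3), $S$ has at least half the measure of this product. For $b\in S$, (2.2) and $|A(b_h-b_k)|\le c$ imply

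$$|u(b_h)-u(b_k)|^2\ge|A(b_h-b_k)|^2-c\varepsilon.$$

Fix $b\in S$ and $p\in B_\rho$, let $\lambda_h$ be as in Lemma 3.1(i), and set

$$\alpha_h:=|A(b_h-p)|\in[\delta,c],\qquad\beta_h:=|u(b_h)-u(p)|.$$

We apply (3.2) first to $y_h=u(b_h)$, $q=u(p)$, and then to $y_h=Ab_h$, $q=Ap$. The last term in (3.2) is nonnegative in the first case and zero in the second. Hence

$$\sum_h\lambda_h\beta_h^2\ge\sum_h\lambda_h\alpha_h^2-c\varepsilon. \tag{3.4}$$

*Step 2.* We estimate $g$ along $[p,b_0]$. Let $\sigma:=\sum_h\langle f\rangle_{p,b_h}$. We average (3.1), with $F=\nabla u$ and $\zeta=b_h-p$, over $[p,b_h]$. The average of $|\nabla u\,\zeta|$ is at least $\beta_h$, so

$$0\le\delta\langle g\rangle_{p,b_h}\le\alpha_h-\beta_h+2\sigma\qquad\text{for }h=0,\dots,n. \tag{3.5}$$

We claim that $\alpha_0-\beta_0\le c(\varepsilon+\sigma)$. This is obvious if $\sigma\ge1$ or $\beta_0\ge\alpha_0$. Otherwise, the bound $\beta_h\le\alpha_h+2\sigma$ from (3.5) gives $\beta_h^2-\alpha_h^2\le c\sigma$, and (3.4) yields

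$$\delta^2(\alpha_0-\beta_0)\le\lambda_0(\alpha_0^2-\beta_0^2)\le c\varepsilon+\sum_{h\ge1}\lambda_h(\beta_h^2-\alpha_h^2)\le c(\varepsilon+\sigma).$$

Inserting the claim into (3.5) with $h=0$, we obtain

$$\langle g\rangle_{p,b_0}\le c\varepsilon+c\sum_h\langle f\rangle_{p,b_h}\qquad\text{for all }b\in S,\ p\in B_\rho. \tag{3.6}$$

*Step 3.* We integrate (3.6) over $p\in B_\rho$ and $b\in S$. The right-hand side contributes at most $c\varepsilon$, because the substitution $z=q-p$ gives

$$\int_{B_1}\int_{B_1}\langle f\rangle_{p,q}\,dq\,dp\le\int_{B_2}\int_0^1\int_{\mathbb R^n}(f\chi_{B_1})(p+tz)\,dp\,dt\,dz\le\mathcal L^n(B_2)\,\varepsilon.$$

For the left-hand side, note that $B(tb_0,(1-t)\rho)\supset B_{\rho/2}$ whenever $b_0\in B_1$ and $0\le t\le\rho/4$. Hence, for every $b\in S$,

$$\int_{B_\rho}\langle g\rangle_{p,b_0}\,dp=\int_0^1\frac1{(1-t)^n}\int_{B(tb_0,(1-t)\rho)}g\,dx\,dt\ge\frac\rho4\int_{B_{\rho/2}}g\,dx.$$

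Since $S$ has measure at least $\frac12\mathcal L^n(B_\rho)^{n+1}$, we conclude that $\int_{B_{\rho/2}}g\,dx\le c\varepsilon$. $\square$

It remains to cover $\Omega'$ by balls. Since (1.4) bounds the variation of $\nabla u$ on all of $\Omega$, the same matrix $A$ can be used on every ball. This is the reason why $c_0$ does not depend on the domains.

*Proof of Theorem 1.1.* Replacing $u$ by $u(sx)/s$ for a suitable $s>0$, we may assume $\operatorname{dist}(\Omega',\partial\Omega)=3$. Let $\eta$, $c^*$ and $r$ be as in Proposition 3.2, and let $x_1,\dots,x_m$ be a maximal family of points of $\Omega'$ with mutual distances at least $r$. The balls $B(x_j,r)$ cover $\Omega'$. The larger balls $B^j:=B(x_j,3)$ lie in $\Omega$ and, by comparison of volumes, no point belongs to more than $N:=(1+6/r)^n$ of them.

Let $F_j$ be the mean of $\nabla u$ over $B^j$, and set $\mu_j:=|D^2u|(B^j)$. By the Poincaré inequality and (1.4),

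$$\int_{B^j}|\nabla u-F_j|\,dx\le c\mu_j,\qquad\sum_j\mu_j\le3^{n-1}N\eta_0.$$

If $B(x_j,r)$ meets $B(x_k,r)$, then $B(x_j,1)\subset B^j\cap B^k$, and so $|F_j-F_k|\le c(\mu_j+\mu_k)$. Since $\Omega'$ is connected, every index can be joined to $1$ by a chain of such neighbours in which no index is repeated. Summing along the chain gives $|F_j-F_1|\le c\sum_k\mu_k$. Therefore

$$\int_{B^j}|\nabla u-F_1|\,dx+\mu_j\le\bar c\,\eta_0\qquad\text{for all }j, \tag{3.7}$$

with $\bar c=\bar c(n,K)$. We choose $\eta_0:=\eta/(4\bar c)$.

Let $A$ be a point of $K$ closest to $F_1$. Pointwise,

$$|\nabla u-A|\le|\nabla u-F_1|+\operatorname{dist}(F_1,K)\le2|\nabla u-F_1|+\operatorname{dist}(\nabla u,K).$$

With $\varepsilon_j:=\int_{B^j}\operatorname{dist}(\nabla u,K)\,dx$, (3.7) thus gives

$$\int_{B^j}|\nabla u-A|\,dx+|D^2u|(B^j)\le\frac\eta2+\varepsilon_j.$$

If $\varepsilon_j\le\eta/2$, Proposition 3.2 applies on $B^j$. Otherwise the right-hand side is at most $2\varepsilon_j$. In both cases

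$$\int_{B(x_j,r)}\operatorname{dist}(\nabla u,SO(n)A)\,dx\le\max\{c^*,2\}\,\varepsilon_j.$$

Summation over $j$ proves (1.5) with $c_0:=N\max\{c^*,2\}$. $\square$

We end with two comments on the hypotheses.

**Remark 3.3.** Condition (1.3) was used only in Lemma 3.1, and only for the well containing $A$. It holds when the wells are the variants of one strain under a finite group of rotations, and it cannot simply be omitted; see [6, Remarks 3.6 and 3.9].

**Remark 3.4.** Proposition 2.1 is limited to what Theorem 1.1 requires. The intermediate result [6, Proposition 2.1] is two-sided, and assumes a bound only on the variation of a scalar function of $\nabla u$. We do not reprove it, nor the variants for other energies and wells in [12].

## References

Statements in [6] and [12] are numbered as in the arXiv versions.

[1] M. Aizenman, *A sufficient condition for the avoidance of sets by measure preserving flows in $\mathbb R^n$*, Duke Math. J. **45** (1978), 809–813.

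[2] L. Ambrosio, N. Fusco, and D. Pallara, *Functions of bounded variation and free discontinuity problems*, Oxford University Press, 2000.

[3] J. M. Ball and R. D. James, *Fine phase mixtures as minimizers of energy*, Arch. Ration. Mech. Anal. **100** (1987), 13–52.

[4] M. Borken, *A characterization of submanifolds of $\mathbb R^{m\times n}$ satisfying optimal rigidity estimates*, preprint (2026), arXiv:2609.13218.

[5] N. Chaudhuri and S. Müller, *Rigidity estimate for two incompatible wells*, Calc. Var. Partial Differential Equations **19** (2004), 379–390.

[6] M. Chermisi and S. Conti, *Multiwell rigidity in nonlinear elasticity*, SIAM J. Math. Anal. **42** (2010), 1986–2012; arXiv:0802.0955.

[7] S. Conti and B. Schweizer, *Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance*, Comm. Pure Appl. Math. **59** (2006), 830–868.

[8] E. Davoli and M. Friedrich, *Two-well rigidity and multidimensional sharp-interface limits for solid-solid phase transitions*, Calc. Var. Partial Differential Equations **59** (2020); arXiv:1810.06298.

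[9] C. De Lellis and L. Székelyhidi, *Simple proof of two-well rigidity*, C. R. Math. Acad. Sci. Paris **343** (2006), 367–370.

[10] G. Friesecke, R. D. James, and S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. **55** (2002), 1461–1506.

[11] J. Hadamard, *Sur les transformations ponctuelles*, Bull. Soc. Math. France **34** (1906), 71–84.

[12] R. L. Jerrard and A. Lorent, *On multiwell Liouville theorems in higher dimension*, Adv. Calc. Var. **6** (2013), 247–298; arXiv:0802.0850.

[13] F. John, *On quasi-isometric mappings, I*, Comm. Pure Appl. Math. **21** (1968), 77–110.

[14] M. D. Kirszbraun, *Über die zusammenziehende und Lipschitzsche Transformationen*, Fund. Math. **22** (1934), 77–108.

[15] A. Lorent, *A two well Liouville theorem*, ESAIM Control Optim. Calc. Var. **11** (2005), 310–356.
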